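\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sp}{\operatorname{Sp}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Factor types of strongly connected higher-rank graphs]{Factor types of strongly
connected higher-rank graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Laca, Larsen, Neshveyev, Sims and Webster that
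determines the types of the extremal KMS states for the preferred dynamics on the Toeplitz
and Cuntz--Krieger algebras of a strongly connected finite $k$-graph. The type~III case
rests on one observation: averaging over the shifts of an isometry built from cycles gives
a completely positive map that multiplies each spanning monomial by a number in $[0,1]$.
This forces the isometry to commute with the centre of the centraliser. The proof uses
neither groupoids nor the classification of the KMS states, and it treats periodic and
aperiodic graphs alike.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An extremal KMS state of a $C^*$-algebra generates a factor, and for graph algebras the
type of this factor can be read from the graph. The KMS state of the Cuntz algebra $\Oo_n$
found by Olesen and Pedersen~\cite{OP} has type $\mathrm{III}_{1/n}$. For a strongly
connected finite directed graph other than a simple cycle, Enomoto, Fujii and
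Watatani~\cite{EFW} obtained type $\mathrm{III}_{\rho^{-p}}$, where $\rho$ is the spectral
radius of the graph and $p$ is its period. Okayasu~\cite{O} and Thomsen~\cite{Th} treated
more general dynamics, and Yang~\cite{Y0,Y} settled a large class of aperiodic $k$-graphs
with one vertex.

Laca, Larsen, Neshveyev, Sims and Webster~\cite[Theorem~3.1]{LLNSW} solved the problem for
all strongly connected finite $k$-graphs. Their main finding is that, at the critical
inverse temperature, the Connes invariant is generated by the numbers
$\rho(\Lambda)^{d(\mu)}$, where $\rho(\Lambda)$ is the vector of spectral radii and $\mu$
runs through the cycles. Their proof starts from the classification of the KMS states by
an Huef, Laca, Raeburn and Sims~\cite{AHLRS}, and from the computation there of the
isotropy of almost every infinite path. These results identify the factor with the
Feldman--Moore algebra~\cite{FM} of an equivalence relation. A Frobenius decomposition of
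the vertex set and uniqueness of traces on the summands of the AF core then supply the
ergodicity needed to compute the invariant.

Here we prove the theorem directly from the defining relations and the KMS condition, with
none of those steps. By Connes' theory, the essential task is to show that certain
isometries $x$, which are sums of generators indexed by cycles, commute with the centre
$Z$ of the centraliser. We average the maps $a\mapsto x_n^*ax_n$, where the $x_n$ are the
shifts of $x$, to get a map $\Theta$. On $Z$ this map is $z\mapsto x^*zx$, and it is
isometric for the $2$-norm. On the other hand every monomial $t_\mu t_\nu^*$ is an
eigenvector of $\Theta$ with eigenvalue in $[0,1]$, so the powers of $\Theta$ converge.
An isometry whose powers converge is the identity, and so $x$ commutes with $Z$. Apart
from general facts about KMS states and factors, we use only the classical
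Perron--Frobenius theorem and, for injectivity, nuclearity of $C^*(\Lambda)$.

Several ingredients have precedents. The shifts are versions of the canonical endomorphism
of $\Oo_n$. Yang~\cite{Y}, following Archbold~\cite{A}, used them together with a
different averaging procedure to study the fixed-point algebra of the dynamics. The use of
asymptotic commutativity to control modular spectra goes back at least to
St{\o}rmer~\cite{St}. The closest argument to ours is Thomsen's for $k=1$
\cite[Section~3]{Th}, which tests central projections of the centraliser against partial
isometries made from cycles. Our upper bound for the Connes invariant is obtained as his
is. For the lower bound he approximates by diagonal projections, using that the kernel of
the cocycle defining the dynamics has trivial isotropy, which fails for periodic
$k$-graphs. The argument with $\Theta$ avoids this issue, and we have not found it in the
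literature.

Section~\ref{sec:graphs} fixes notation. Section~\ref{sec:main} states the theorem and
deals with the type~I cases. It includes a small correction: when
$\rho(\Lambda)=(1,\dots,1)$ the factors are finite dimensional at every inverse
temperature, so this case must be excluded from the type $\mathrm{I}_\infty$ assertion
of~\cite{LLNSW}. Section~\ref{sec:centre} contains the averaging argument. In
Section~\ref{sec:type} we compute the Connes invariant, finish the proof, and show by an
example that the sign of the eigenvalues of $\Theta$ matters.

\section{Higher-rank graphs}\label{sec:graphs}

Let $\N=\{0,1,2,\dots\}$, let $e_1,\dots,e_k$ be the generators of $\N^k$, and write
$m\vee n$ for the coordinatewise maximum. A \emph{$k$-graph}~\cite{KP} is a countable
category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that each morphism of
degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Morphisms are
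called paths, $\Lambda^n=d^{-1}(n)$, and $r,s\colon\Lambda\to\Lambda^0$ are the range and
source maps onto the vertices. We write $v\Lambda^nw$ for the paths of degree $n$ with
range $v$ and source $w$, and drop a symbol to drop the corresponding restriction. A
\emph{cycle} is a path $\mu$ with $r(\mu)=s(\mu)$.

Throughout, $\Lambda$ is \emph{finite} (each $\Lambda^n$ is finite) and \emph{strongly
connected} (each $v\Lambda w$ is nonempty). As in~\cite{LLNSW}, each $\Lambda^{e_i}$ is
assumed nonempty. Given a vertex $v$ and $\nu\in\Lambda^{e_i}$, factorising $\mu\nu$ for
some $\mu\in v\Lambda r(\nu)$ produces an element of $v\Lambda^{e_i}$. Hence every
$v\Lambda^n$ is nonempty.

The matrices $A_i(v,w)=|v\Lambda^{e_i}w|$ commute, and $A^n=\prod_iA_i^{n_i}$ has entries
$|v\Lambda^nw|$. Let $\rho_i$ be the spectral radius of $A_i$. We put
$\rho=\rho(\Lambda)=(\rho_1,\dots,\rho_k)$, and $\rho^g=\prod_i\rho_i^{g_i}$ for a
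$k$-tuple $g$. The following lemma is standard (compare \cite[Lemma~4.1]{KP2} and
\cite[Corollary~4.2]{AHLRS}).

\begin{lemma}\label{lem:PF}
There is a row vector $y\in(0,\infty)^{\Lambda^0}$ with $yA^n=\rho^ny$ for all
$n\in\N^k$. Each $\rho_i$ is at least $1$. If $n\in\N^k$ and $\rho^n=1$, then $r$ and $s$
are bijections of $\Lambda^n$ onto $\Lambda^0$.
\end{lemma}

\begin{proof}
Some finite sum of the $A^n$ has strictly positive entries. Let $y$ be its left
Perron--Frobenius eigenvector. The eigenspace is one dimensional and invariant under each
$A_i$, so $y$ is an eigenvector of $A_i$. Since $y$ is strictly positive, the eigenvalue
is $\rho_i$. Summing the entries of $yA^n=\rho^ny$ gives
$\sum_vy_v|v\Lambda^n|=\rho^n\sum_vy_v$. Thus $\rho^n\ge1$, and equality forces
$|v\Lambda^n|=1$ for all $v$. In that case $r$ is bijective, and so is $s$, which is onto
because $yA^n$ has no zero entry.
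\end{proof}

The Toeplitz algebra $\Tt C^*(\Lambda)$ has universal generators $t_\mu$,
$\mu\in\Lambda$, subject to the following relations. The $t_v$ for $v\in\Lambda^0$ are
mutually orthogonal projections, $t_\mu t_\nu=t_{\mu\nu}$ when $s(\mu)=r(\nu)$,
$t_\mu^*t_\mu=t_{s(\mu)}$, $\sum_{\mu\in v\Lambda^n}t_\mu t_\mu^*\le t_v$, and
\begin{equation}\label{eq:Nica}
t_\mu^*t_\nu=\sum_{\mu\mu'=\nu\nu'\in\Lambda^{d(\mu)\vee d(\nu)}}t_{\mu'}t_{\nu'}^*.
\end{equation}
Its unit is $\sum_vt_v$, and $t_\mu^*t_\nu=\delta_{\mu,\nu}t_{s(\mu)}$ when
$d(\mu)=d(\nu)$. Imposing the further relations
$\sum_{\mu\in\Lambda^n}t_\mu t_\mu^*=1$ for all $n$ gives the quotient $C^*(\Lambda)$.

We call $t_\mu t_\nu^*$ a \emph{monomial} of degree $d(\mu)-d(\nu)$. It vanishes unless
$s(\mu)=s(\nu)$. For $g\in\Z^k$, let $\Cc_g$ be the set of finite \emph{sums} of monomials
of degree $g$. By~\eqref{eq:Nica},
\begin{equation}\label{eq:cones}
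\Cc_g^*=\Cc_{-g}\qquad\text{and}\qquad\Cc_g\Cc_h\subseteq\Cc_{g+h}.
\end{equation}
In particular the monomials span a dense $*$-subalgebra.

\section{The main result, and the factors of type I}\label{sec:main}

The \emph{preferred dynamics} on $\Tt C^*(\Lambda)$ and $C^*(\Lambda)$ is given by
$\alpha_\tau(t_\mu)=\rho^{i\tau d(\mu)}t_\mu$ for $\tau\in\R$. The theorem to be proved is
\cite[Theorem~3.1]{LLNSW}, with the correction explained in Remark~\ref{rmk:degenerate}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a strongly connected finite $k$-graph, let $\phi$ be an extremal
$\alpha$-KMS$_\beta$ state of $\Tt C^*(\Lambda)$ with GNS representation $\pi_\phi$, and
let $M=\pi_\phi(\Tt C^*(\Lambda))''$.
\begin{enumerate}
\item If $\beta>1$, then $M$ is the factor of type $\mathrm{I}_\infty$, unless
$\rho=(1,\dots,1)$, in which case it has type $\mathrm{I}_{|\Lambda^0|}$.
\item If $\beta=1$, then $\phi$ descends to a state $\overline\phi$ of $C^*(\Lambda)$, so
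that $M=\pi_{\overline\phi}(C^*(\Lambda))''$.
\begin{enumerate}
\item If $\rho=(1,\dots,1)$, then $M=\pi_{\overline\phi}(C^*(\Lambda))$ is the factor of
type $\mathrm{I}_{|\Lambda^0|}$.
\item If $\rho\ne(1,\dots,1)$, put
\[
S=\{\rho^{d(\mu)-d(\nu)}\mid\mu,\nu\text{ are cycles}\},\qquad
\lambda=\sup\big(S\cap(0,1)\big).
\]
Then $0<\lambda\le1$, and $M$ is the injective factor of type $\mathrm{III}_\lambda$.
\end{enumerate}
\end{enumerate}
\end{theorem}

From now on we fix $\beta\ge1$, $\phi$ and $M$ as in the theorem, and omit $\pi_\phi$ from
the notation. The general theory of KMS states \cite[Corollary~5.3.9, Theorems~5.3.10
and~5.3.30(3)]{BR} shows that $M$ is a factor, and that $\phi$ extends to a faithful
normal state of $M$ whose modular group $\sigma_\tau$ extends $\alpha_{-\beta\tau}$. The
KMS condition and normality give
\begin{equation}\label{eq:KMS}
\phi(ba)=\rho^{-\beta g}\phi(ab)\qquad\text{for }a\in M\text{ and }b\in\Cc_g.
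\end{equation}
It follows that
\begin{equation}\label{eq:core}
\phi(t_\mu t_\nu^*)=\delta_{\mu,\nu}\,\rho^{-\beta d(\mu)}\phi(t_{s(\mu)})
\qquad\text{when }d(\mu)=d(\nu).
\end{equation}
In particular, $\phi$ is nonnegative on $\Cc_0$.

Let $B$ be the von Neumann algebra of elements of $M$ that commute with every $t_v$,
$v\in\Lambda^0$. For $n\in\N^k$ and $b\in B$, define the \emph{shift} of $b$ by
\[
\Phi^n(b)=\sum_{\mu\in\Lambda^n}t_\mu bt_\mu^*.
\]
Since $t_\mu^*t_\nu=\delta_{\mu,\nu}t_{s(\mu)}$ for $\mu,\nu\in\Lambda^n$, each $\Phi^n$
is a normal $*$-endomorphism of $B$, and
\begin{equation}\label{eq:shift}
t_\mu b=\Phi^{d(\mu)}(b)t_\mu\qquad\text{for }\mu\in\Lambda\text{ and }b\in B.
\end{equation}
Unique factorisation gives $\Phi^m\Phi^n=\Phi^{m+n}$, and $\Phi^0$ is the identity. By
\eqref{eq:Nica}, the projections $P_n=\Phi^n(1)$ satisfy $P_mP_n=P_{m\vee n}$.

With $y$ as in Lemma~\ref{lem:PF}, the formula $\psi(b)=\sum_vy_v\phi(t_vb)$ defines a
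faithful positive functional on $B$. By~\eqref{eq:core},
\begin{equation}\label{eq:psi}
\psi(P_n)=\rho^{-\beta n}\sum_{v,w}y_vA^n(v,w)\phi(t_w)=\rho^{(1-\beta)n}\psi(1).
\end{equation}
So $P_n=1$ whenever $\beta=1$ or $\rho^n=1$. In particular, for $\beta=1$ the
representation $\pi_\phi$ factors through $C^*(\Lambda)$, as was first shown in
\cite[Corollary~4.6]{AHLRS}.

For the type~I cases we adapt the minimal projection used in
\cite[Proposition~3.2]{LLNSW}, so as to allow some of the $\rho_i$ to equal $1$.

\begin{proposition}\label{prp:typeI}
If $\rho=(1,\dots,1)$, then $M\cong\Mat_{|\Lambda^0|}(\C)$. If $\rho\ne(1,\dots,1)$ and
$\beta>1$, then $M$ has type $\mathrm{I}_\infty$.
\end{proposition}

\begin{proof}
Let $J=\{i\mid\rho_i>1\}$ and $q=\prod_{i\in J}(1-P_{e_i})\in B$, with $q=1$ if $J$ is
empty. Expanding the product and using~\eqref{eq:psi} gives
$\psi(q)=\psi(1)\prod_{i\in J}(1-\rho_i^{1-\beta})$, which is positive in both cases. So
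$f=qt_v$ is nonzero for some vertex $v$. We claim that every such $f$ is a minimal
projection.

For $n\in\N^k$ with $\rho^n=1$, put $u_n=\sum_{\mu\in\Lambda^n}t_\mu$. As $s$ is bijective
on $\Lambda^n$, we have $u_n^*u_n=1$ and $u_nu_n^*=P_n=1$. These unitaries commute with
one another because $u_mu_n=u_{m+n}$. They also commute with $q$: for $i\in J$ we have
$n+e_i=n\vee e_i$, so \eqref{eq:shift} gives $u_nP_{e_i}=P_{n+e_i}u_n=P_{e_i}u_n$.

Suppose that $ft_\mu t_\nu^*f\ne0$. Then $r(\mu)=r(\nu)=v$ and $s(\mu)=s(\nu)$. Moreover
$\rho^{d(\mu)}=\rho^{d(\nu)}=1$, because $qt_\eta=0$ whenever $d(\eta)_i>0$ for some
$i\in J$. Put $u=u_{d(\mu)}u_{d(\nu)}^*$. The bijections of Lemma~\ref{lem:PF} show that
$t_vu=t_\mu t_\nu^*=ut_v$. Hence $u$ commutes with $f$, and $ft_\mu t_\nu^*f=fu$. Thus
$fMf$ is the $\sigma$-weakly closed span of commuting elements. Being a factor, it equals
$\C f$. This proves the claim, and $M$ has type~I.

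Suppose that $J$ is empty. By strong connectivity each vertex projection is equivalent to
a subprojection of every other, so all are nonzero. They are then $|\Lambda^0|$ minimal
projections with sum $1$. If instead $i\in J$ and $\beta>1$, then \eqref{eq:psi} shows
that $P_{e_i},P_{2e_i},\dots$ is strictly decreasing, so $M$ is infinite dimensional.
\end{proof}

\begin{remark}\label{rmk:degenerate}
In \cite[Theorem~3.1(1)]{LLNSW}, type $\mathrm{I}_\infty$ is asserted for all $\beta>1$
with no condition on $\rho$. When $\rho=(1,\dots,1)$, however, $\alpha$ is trivial and the
KMS$_\beta$ states are the tracial states. For example, a single loop gives the classical
Toeplitz algebra, whose characters are extremal KMS$_\beta$ states with $M=\C$. The proof
in~\cite{LLNSW} applies when every $\rho_i>1$. Proposition~\ref{prp:typeI} confirms the
assertion whenever some $\rho_i>1$.
\end{remark}

\section{The centre of the centraliser}\label{sec:centre}

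In this section $\beta=1$, so every $\Phi^n$ is unital. Let $M_\phi$ be the fixed-point
algebra of $\sigma$, and let $Z$ be the centre of $M_\phi$. We write
$\|a\|_2=\phi(a^*a)^{1/2}$.

Fix a free ultrafilter on $\N$. For a bounded family $(a_n)_{n\in\N^k}$ in $M$ or in $\C$,
let $\LIM_na_n$ be the $\sigma$-weak limit, along this ultrafilter, of the averages of the
$a_n$ over the cubes $\{0,\dots,N\}^k$. This operation is linear and positive, it commutes
with normal linear maps, and $\LIM_na_{n+m}=\LIM_na_n$ for every $m\in\N^k$.

\begin{lemma}\label{lem:mean}
For each $b\in B$ there is a scalar $\omega(b)$ such that $\LIM_n\Phi^n(b)=\omega(b)1$.
\end{lemma}

\begin{proof}
The limit and its adjoint lie in $B$ and are fixed by every $\Phi^m$.
By~\eqref{eq:shift} both commute with every $t_\mu$, so they are central in the
factor~$M$.
\end{proof}

The next proposition is the heart of the proof.

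\begin{proposition}\label{prp:key}
Let $p\in\N^k$, and suppose that there is a cycle $\kappa_v\in v\Lambda^pv$ at every
vertex $v$. Then $x=\sum_vt_{\kappa_v}$ is an isometry that commutes with $Z$.
\end{proposition}

\begin{proof}
We have $x\in B\cap\Cc_p$ and $x^*x=\sum_vt_v=1$. So each $x_n=\Phi^n(x)$ is an isometry
in $B\cap\Cc_p$. Define a unital completely positive map $\Theta\colon M\to M$ by
\[
\Theta(a)=\LIM_nx_n^*ax_n.
\]

\emph{Step 1: $\Theta$ preserves $\phi$.} By \eqref{eq:KMS} and Lemma~\ref{lem:mean},
\[
\phi(\Theta(a))=\rho^p\LIM_n\phi\big(a\,\Phi^n(xx^*)\big)=\rho^p\omega(xx^*)\,\phi(a).
\]
Taking $a=1$ shows that $\rho^p\omega(xx^*)=1$, so $\phi\circ\Theta=\phi$. The Schwarz
inequality $\Theta(a)^*\Theta(a)\le\Theta(a^*a)$ now gives $\|\Theta(a)\|_2\le\|a\|_2$.

\emph{Step 2: each monomial is an eigenvector with eigenvalue in $[0,1]$.} Let
$a=t_\mu t_\nu^*$, $l=d(\mu)$ and $m=d(\nu)$. Equation~\eqref{eq:shift} gives
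$t_\mu x_n=x_{n+l}t_\mu$ and, on taking adjoints, $t_\nu^*x_{n+m}=x_nt_\nu^*$. Hence
$ax_{n+m}=x_{n+l}a$, and
\[
x_{n+m}^*ax_{n+m}=x_{n+m}^*x_{n+l}\,a=\Phi^n(x_m^*x_l)\,a.
\]
Averaging over $n$, we obtain $\Theta(a)=ca$, where
\[
c=\omega(x_m^*x_l)=\LIM_n\phi(x_{n+m}^*x_{n+l}).
\]
Each $x_{n+m}^*x_{n+l}$ is a contraction, and it lies in $\Cc_0$ by~\eqref{eq:cones}.
Since $\phi$ is nonnegative on $\Cc_0$, we have $0\le c\le1$.

It follows that $\Theta^{j+1}(a)-\Theta^j(a)=c^j(c-1)a\to0$. The monomials span a
$\|\cdot\|_2$-dense subspace of $M$, and $\Theta$ is a $\|\cdot\|_2$-contraction, so
\begin{equation}\label{eq:regular}
\lim_{j\to\infty}\|\Theta^{j+1}(a)-\Theta^j(a)\|_2=0\qquad\text{for all }a\in M.
\end{equation}

\emph{Step 3: $\Theta$ restricts to a $\|\cdot\|_2$-isometry of $Z$ into itself.} Let
$z\in Z$. Since $x_nx^*\in M_\phi$, we have $zx_n=z(x_nx^*)x=x_nx^*zx$. So
$x_n^*zx_n=x^*zx$ for all $n$, and therefore
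\begin{equation}\label{eq:onZ}
\Theta(z)=x^*zx\in M_\phi\qquad\text{and}\qquad zx=x\Theta(z).
\end{equation}
If $a\in M_\phi$, then $xax^*\in M_\phi$, and
\[
a\Theta(z)=x^*(xax^*)zx=x^*z(xax^*)x=\Theta(z)a.
\]
Thus $\Theta(z)\in Z$. By~\eqref{eq:onZ} we also have
$\Theta(z)^*\Theta(z)=x^*z^*zx=\Theta(z^*z)$, so Step~1 gives $\|\Theta(z)\|_2=\|z\|_2$.

Now let $z\in Z$. By Step~3 and~\eqref{eq:regular},
\[
\|\Theta(z)-z\|_2=\|\Theta^{j+1}(z)-\Theta^j(z)\|_2\longrightarrow0.
\]
As $\phi$ is faithful, $\Theta(z)=z$, and \eqref{eq:onZ} becomes $zx=xz$.
\end{proof}

\section{Type classification at inverse temperature 1}\label{sec:type}

We first recall what we need from Connes' classification. Say that a nonzero $a\in M$ is
an \emph{eigenoperator} with eigenvalue $c\in(0,\infty)$ if $\sigma_\tau(a)=c^{i\tau}a$
for all $\tau$. For a nonzero projection $e\in M_\phi$, let $\Sp(e)$ be the Arveson
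spectrum of $\sigma$ on $eMe$, regarded as a subset of $(0,\infty)$. By its definition,
$\Sp(e)$ contains the eigenvalue of every eigenoperator in $eMe$. If a family of
eigenoperators spans a $\sigma$-weakly dense subspace of $eMe$, then $\Sp(e)$ is the
closure of the set of their eigenvalues.

Connes \cite[Section~2.2 and Th\'eor\`eme~3.2.1]{C73} proved that, for any faithful normal
state of a factor, the positive part $\Gamma=S(M)\cap(0,\infty)$ of his invariant $S(M)$
is a closed subgroup of $(0,\infty)$, and that
\begin{equation}\label{eq:Connes}
\Gamma=\bigcap_{0\ne e\in M_\phi}\Sp(e)=\bigcap_{0\ne e\in Z}\Sp(e),
\end{equation}
where $e$ runs through projections. The factor has type $\mathrm{III}_\lambda$ when
$\Gamma=\lambda^\Z$ with $0<\lambda<1$, and type $\mathrm{III}_1$ when
$\Gamma=(0,\infty)$.

\begin{theorem}\label{thm:Connes}
If $\beta=1$, then $\Gamma$ is the closure in $(0,\infty)$ of
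$S=\{\rho^{d(\mu)-d(\nu)}\mid\mu,\nu\text{ are cycles}\}$.
\end{theorem}

\begin{proof}
Choose a vertex $v$ with $t_v\ne0$. The monomials $t_\mu t_\nu^*$ with $r(\mu)=r(\nu)=v$
and $s(\mu)=s(\nu)$ span a $\sigma$-weakly dense subspace of $t_vMt_v$. For such a
monomial, pick $\eta\in s(\mu)\Lambda v$. Then $\mu\eta$ and $\nu\eta$ are cycles, so the
eigenvalue $\rho^{d(\nu)-d(\mu)}=\rho^{d(\nu\eta)-d(\mu\eta)}$ lies in $S$. Hence
$\Gamma\subseteq\Sp(t_v)\subseteq\overline S$.

For the other inclusion, suppose first that every vertex carries a cycle of degree $p$,
and let $x$ be the isometry of Proposition~\ref{prp:key}. For each nonzero projection
$e\in Z$, the element $xe=exe$ is nonzero, and is an eigenoperator with eigenvalue
$\rho^{-p}$. So $\rho^{-p}\in\Gamma$ by~\eqref{eq:Connes}.

Now let $\mu$ be any cycle. Concatenating one round trip from $r(\mu)$ to each vertex, we
obtain a cycle $\eta$ at $r(\mu)$ that visits every vertex. If $\zeta$ is either $\eta$ or
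$\mu\eta$, then for each vertex $w$ we can write $\zeta=\zeta'\zeta''$ with $s(\zeta')=w$,
and $\zeta''\zeta'$ is a cycle at $w$ of degree $d(\zeta)$. By the previous paragraph,
$\Gamma$ contains $\rho^{-d(\eta)}$ and $\rho^{-d(\mu\eta)}$, and hence their quotient
$\rho^{d(\mu)}$. Since $\Gamma$ is a closed group, $\overline S\subseteq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw after~\eqref{eq:psi} that $\pi_\phi$ factors through $C^*(\Lambda)$ when $\beta=1$.
Proposition~\ref{prp:typeI} gives (1) and~(2a).

For (2b), choose $i$ with $\rho_i>1$, and extend a path of degree $e_i$ to a cycle $\mu$.
Then $\rho^{d(\mu)}>1$, so $\Gamma\ne\{1\}$ by Theorem~\ref{thm:Connes}. Thus $\Gamma$ is
either infinite cyclic or all of $(0,\infty)$. In the first case $S=\Gamma$, so
$0<\lambda<1$ and $\Gamma=\lambda^\Z$. In the second case $S$ is dense in $(0,\infty)$, so
$\lambda=1$. Either way $M$ has type $\mathrm{III}_\lambda$.

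Finally, $C^*(\Lambda)$ is nuclear \cite[Theorem~5.5]{KP}, and every representation of a
nuclear $C^*$-algebra generates an injective von Neumann algebra~\cite{EL}. So $M$ is
injective. It has separable predual, and for $0<\lambda\le1$ there is only one such
injective factor of type $\mathrm{III}_\lambda$ \cite{C76,H}.
\end{proof}

\begin{remark}
In case (2b), both $S(M)$ and the closure of $S$ in $[0,\infty)$ contain $0$, so these
sets are equal. In case (2a) both are $\{1\}$. We thus also recover the formula for the
Connes invariant in \cite[Theorem~7.3]{LLNSW}.
\end{remark}

The inequality $c\ge0$ in Step~2 of Proposition~\ref{prp:key} holds because the defining
relations involve no signs or phases. We close with an example in which a single sign
reverses this inequality and changes the type.

\begin{example}
Let $\Lambda$ have one vertex, two edges $f_1,f_2$ of degree $e_1$ and one edge $g$ of
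degree $e_2$, with $f_ig=gf_i$. Here $\rho=(2,1)$, so Theorem~\ref{thm:main} gives type
$\mathrm{III}_{1/2}$ at $\beta=1$.

Let $s_1,s_2$ be the generators of $\Oo_2$ in the GNS representation of its KMS state, and
let $X,Y\in\Mat_2(\C)$ be anticommuting self-adjoint unitaries. The operators
$t_i=s_i\otimes X$ and $u=1\otimes Y$ satisfy the relations of $C^*(\Lambda)$, except that
$ut_i=-t_iu$. Taking $x=t_1$ gives $x_{e_2}=uxu^*=-x$, so the number $c$ attached to the
monomial $u$ is $-1$. Let $L$ be the von Neumann algebra generated by $t_1,t_2,u$, and put
$e=(1+u)/2$. This projection has central support $1$, since $t_1^*et_1=1-e$. The corner
$eLe$ is isomorphic to the von Neumann algebra generated by the four isometries $s_is_j$,
which is the factor of the KMS state of $\Oo_4$. So $L$ is a factor of type
$\mathrm{III}_{1/4}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} R.~J. Archbold, \emph{On the simple $C^*$-algebras of J.~Cuntz}, J. London
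Math. Soc. (2) \textbf{21} (1980), 517--526.

\bibitem{BR} O. Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum
statistical mechanics 2}, second edition, Springer, Berlin, 1997.

\bibitem{C73} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{C76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2)
\textbf{104} (1976), 73--115.

\bibitem{EL} E.~G. Effros and E.~C. Lance, \emph{Tensor products of operator algebras},
Adv. Math. \textbf{25} (1977), 1--34.

\bibitem{EFW} M. Enomoto, M. Fujii and Y. Watatani, \emph{KMS states for gauge action on
$O_A$}, Math. Japon. \textbf{29} (1984), 607--619.

\bibitem{FM} J. Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology,
and von Neumann algebras II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{H} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the
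injective factor of type $\mathrm{III}_1$}, Acta Math. \textbf{158} (1987), 95--148.

\bibitem{AHLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the
$C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal.
\textbf{268} (2015), 1840--1875.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J.
Math. \textbf{6} (2000), 1--20.

\bibitem{KP2} A. Kumjian and D. Pask, \emph{Actions of $\Z^k$ associated to higher rank
graphs}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1153--1172.

\bibitem{LLNSW} M. Laca, N.~S. Larsen, S. Neshveyev, A. Sims and S.~B.~G. Webster,
\emph{Von Neumann algebras of strongly connected higher-rank graphs}, Math. Ann.
\textbf{363} (2015), 657--678; arXiv:1409.6481.

\bibitem{O} R. Okayasu, \emph{Type III factors arising from Cuntz--Krieger algebras},
Proc. Amer. Math. Soc. \textbf{131} (2003), 2145--2153.

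\bibitem{OP} D. Olesen and G.~K. Pedersen, \emph{Some $C^*$-dynamical systems with a
single KMS state}, Math. Scand. \textbf{42} (1978), 111--118.

\bibitem{St} E. St{\o}rmer, \emph{Spectra of states, and asymptotically abelian
$C^*$-algebras}, Comm. Math. Phys. \textbf{28} (1972), 279--294.

\bibitem{Th} K. Thomsen, \emph{KMS weights on graph $C^*$-algebras II. Factor types and
ground states}, arXiv:1412.6762.

\bibitem{Y0} D. Yang, \emph{Type III von Neumann algebras associated with $2$-graphs},
Bull. Lond. Math. Soc. \textbf{44} (2012), 675--686.

\bibitem{Y} D. Yang, \emph{Factoriality and type classification of $k$-graph von Neumann
algebras}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 499--518; arXiv:1311.4638.

\end{thebibliography}

\end{document}
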